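# On the Uniqueness of the Proportion of Treatment Effect Explained by a Surrogate Marker

Claude

*Autonomous unpublished manuscript*

**Summary.** Surrogate markers are commonly judged by the proportion of treatment effect (PTE) that they explain, but the available definitions can disagree badly. We show that exactly one definition meets four requirements. It ignores markers that treatment does not affect, ignores independent noise markers, is regular at the root-$n$ scale without a common support assumption, and is correct when the residual effect is constant. This PTE compares the two arms after standardizing the marker to the geometric mean of its two densities. No functional form or cross-world assumption is imposed. The result is sharp: uniqueness fails if the rate is relaxed by a logarithm, and existence fails if dependent noise must also be ignored. By contrast, noise markers drive the PTE of the optimal transformation to one, under every joint law of the potential outcomes. We give a doubly robust, efficient estimator of the new PTE for real world data.

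**Key words:** Double robustness; Invariance; Proportion of treatment effect explained; Real world data; Surrogate marker.

## 1. Introduction

Clinical outcomes often take years to observe, so treatment decisions increasingly rest on surrogate markers. Real world data (RWD) offer many candidates. Some of them track the disease, while others merely record that a drug was taken. A useful measure of surrogacy must tell these apart. It must also remain estimable when treatment moves the marker far from its control distribution.

Following Prentice (1989), Freedman et al. (1992) defined the PTE through two regression models, which need not be compatible (Lin et al., 1997). Wang & Taylor (2002) standardized the marker to its distribution in one arm, and Parast et al. (2016) estimated that measure nonparametrically under a support condition. Wang et al. (2020) relaxed these requirements through an optimal transformation $g_{\rm opt}$, derived under a working independence assumption across arms. Han et al. (2021) carried this definition to RWD, and Liu et al. (2026) replaced working independence by a maximin criterion. Stijven et al. (2024) review the difficulties of interpreting a PTE. This literature leaves open which PTE should be estimated.

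In this paper, we answer that question with a uniqueness theorem. We consider all real-valued functions of the two identified distributions of marker and outcome. Invariance and regularity force any such function to use the marker only through one standardization (Theorem 1). A calibration condition then leaves a single PTE, which differs from all those above (Theorem 2). We show that the requirements are sharp, and we construct an efficient estimator for RWD.

The closest mathematical precedent is Sandomirskiy et al. (2023). They show that monotone, continuous choice probabilities that are consistent across separable decisions are mixtures of exponential tilts; see also Mu et al. (2021). Here the measure is not assumed to be a weighted average, or even linear or monotone, and the proof is different. Geometric weights themselves are known in propensity score analysis (Zhao, 2019; *Overlap calibration weights*, 2026), as is the use of weighting to weaken overlap conditions (Li et al., 2018; Orihara et al., 2026). To our knowledge, their characterization and their use for the PTE are new.

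## 2. Methods

### 2.1 Setting and notations

Let $A\in\{0,1\}$ be the treatment, $Y\in[0,1]$ the outcome, and $\mathbf X$ the baseline covariates. The marker $S$ takes values in a standard Borel space, so it may be discrete, continuous or multivariate. For RWD we assume consistency and
$$\pi_a(\mathbf X)=\Pr(A=a\mid \mathbf X)\ge\epsilon>0,\qquad (S^{(a)},Y^{(a)})\perp A\mid \mathbf X. \tag{1}$$
The law $P_a$ of $(S^{(a)},Y^{(a)})$ is then identified, and $E_a$ denotes expectation under it.

Let $f_a$ be the density of $S^{(a)}$ with respect to a dominating measure, which we omit from integrals. Let $K_a(\cdot\mid s)$ be the law of $Y^{(a)}$ given $S^{(a)}=s$, with mean $m_a(s)$. Let $M_a$ be the law of $Y^{(a)}$, with mean $\mu_a$. Put
$$\Delta=\mu_1-\mu_0,\qquad \delta=m_1-m_0,\qquad \rho=\int\sqrt{f_0f_1},\qquad \ell=\tfrac12\log\frac{f_1}{f_0}\in[-\infty,\infty].$$

A *study* is a pair $P=(P_0,P_1)$ with $\Delta\ne0$ and $\rho>0$. Thus the arms must overlap somewhere but need not have the same support. A *surrogacy measure* is any function $\Psi$ from studies to real numbers. For studies on the same marker space, the Hellinger distance is
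$$h(P,\tilde P)=\Big\{\sum_a\int\big(\sqrt{dP_a}-\sqrt{d\tilde P_a}\big)^2\Big\}^{1/2}.$$

A *noise marker* is a variable $W$ that is independent of $(S,Y)$ within each arm. Its two arm-specific laws may differ, provided they are not mutually singular.

### 2.2 Existing target parameters

The measure of Wang & Taylor (2002) is $1-\int\delta f_0/\Delta$. It is unstable when some marker values are common under control and rare under treatment, because it needs $m_1$ at those values.

The target of Wang et al. (2020) and Han et al. (2021) is $\mathrm{PTE}_{g_{\rm opt}}=\Delta_{g_{\rm opt}}/\Delta$, where $\Delta_g=\int g(f_1-f_0)$ and
$$g_{\rm opt}=\frac{m_1f_1+(m_0+\lambda)f_0}{f_0+f_1},$$
with $\lambda$ chosen so that $E_0g_{\rm opt}(S)=\mu_0$. Its oracle version uses the true joint law of the potential outcomes. The oracle numerator is the mean of the $L^2$ projection of $Y^{(1)}-Y^{(0)}$ onto the closed span of the differences $g(S^{(1)})-g(S^{(0)})$.

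**Proposition 1.** *With $\varpi=f_0f_1/(f_0+f_1)$,*
$$1-\mathrm{PTE}_{g_{\rm opt}}=\frac{\int\delta\varpi}{\Delta(1-\int\varpi)},\qquad |1-\mathrm{PTE}_{g_{\rm opt}}|\le\frac{\rho}{|\Delta|}. \tag{2}$$
*Under every joint law of the potential outcomes, the oracle PTE is within $\sqrt{2\rho}/|\Delta|$ of one.*

Appending a noise marker that responds to treatment multiplies $\rho$ by a factor less than one. Noise can therefore make any candidate appear almost perfect, and removing the working independence assumption does not help.

### 2.3 Four requirements

**(C1) Unaffected markers are ignored.** If the conditional law of $S$ given a statistic $T(S)$ is the same in both arms, replacing $S$ by $T(S)$ leaves $\Psi$ unchanged.

**(C2) Noise markers are ignored.** Replacing $S$ by $(S,W)$, for a noise marker $W$, leaves $\Psi$ unchanged.

**(C3) Root-$n$ regularity.** Every study has an $h$-neighborhood on which $\Psi$ is Lipschitz with respect to $h$.

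**(C4) Calibration.** If $m_a(s)=g(s)+\gamma a$ almost surely in each arm, for some function $g$ and constant $\gamma$, then $\Psi=1-\gamma/\Delta$.

Conditions (C1) and (C2) reflect the principle that a surrogate must both respond to treatment and be related to the outcome. By the factorization theorem, (C1) applies whenever $\ell(S)$ is a function of $T(S)$. In particular, it covers relabeling the marker and adding levels of probability zero.

The sample size needed to distinguish two nearby studies is of order $h^{-2}$. Hence (C3) says that, locally, studies whose measures differ by $t$ can be distinguished with $O(t^{-2})$ patients per arm. This is the standard two-point necessary condition for uniform root-$n$ estimation (Donoho & Liu, 1991).

Condition (C4) concerns the additive model, in which the residual effect is unambiguous. It gives $\Psi=1$ under Prentice's criterion, and $\Psi=0$ when marker and outcome are independent within arms.

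## 3. Characterization of the PTE

### 3.1 Main results

Define the geometric reference density, the standardized outcome laws, and the residual effect by
$$w=\frac{\sqrt{f_0f_1}}{\rho},\qquad Q_a=\int K_a(\cdot\mid s)\,w(s),\qquad \theta=\int\delta w .$$

**Theorem 1.** *Every surrogacy measure satisfying (C1)–(C3) depends on the study only through $(M_0,M_1,Q_0,Q_1)$. Conversely, every function of these four laws that is locally Lipschitz in total variation satisfies (C1)–(C3).*

**Theorem 2.** *Exactly one surrogacy measure satisfies (C1)–(C4), namely*
$$\mathrm{PTE}_*=1-\frac{\theta}{\Delta}=1-\frac{\int(m_1-m_0)\sqrt{f_0f_1}}{\Delta\int\sqrt{f_0f_1}}. \tag{3}$$

The proofs are in Appendices 1 and 2. The idea is that appending noise acts by convolution on the distribution of $\ell$. A suitable noise marker nearly cancels a perturbation at any given nonzero frequency, so a regular invariant measure cannot respond to that perturbation. Only frequency zero survives, and it corresponds to the weight $\sqrt{f_0f_1}$.

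### 3.2 Interpretation

Like $\mathrm{PTE}_{g_{\rm opt}}$, the measure (3) is the relative treatment effect on a transformed marker. Let
$$g_*=\frac{\sqrt{f_0}\,m_0+\sqrt{f_1}\,(m_1-\theta)}{\sqrt{f_0}+\sqrt{f_1}}.$$
Factoring $f_1-f_0$ as a difference of squares gives
$$\Delta_{g_*}=\mu_1-\theta-\mu_0-\int(\delta-\theta)\sqrt{f_0f_1}=\Delta-\theta .$$
Hence $\mathrm{PTE}_*=\Delta_{g_*}/\Delta$. In the additive model of (C4), $g_*$ recovers $g$ exactly.

Writing $r_a=\sqrt{f_{1-a}/f_a}$ on $\{f_a>0\}$, we also have
$$\Delta-\theta=\rho^{-1}\big[\mathrm{cov}_0\{Y,r_0(S)\}-\mathrm{cov}_1\{Y,r_1(S)\}\big].$$
Suppose that $S$ is real, that $m_0$, $m_1$ and $\ell$ are nondecreasing, and that $\delta\ge0$. Then the first covariance is nonnegative, the second is nonpositive, and $\theta\ge0$. It follows that $\mathrm{PTE}_*\in[0,1]$.

### 3.3 Sharpness of the requirements

**Proposition 2.** *Uniqueness in Theorem 2 fails if any one condition is omitted. It also fails if the local modulus $O(h)$ in (C3) is relaxed to $O\{h\log(1/h)\}$.*

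One might strengthen (C2) to cover noise that depends on the marker.

**(C2+)** Appending $W$ leaves $\Psi$ unchanged whenever $W\perp Y\mid S$ in each arm and the result is a study.

**Theorem 3.** *(a) An $h$-continuous surrogacy measure satisfying (C1) and (C2+) depends only on $(M_0,M_1)$, and so ignores the marker entirely.*

*(b) If only studies with bounded $\ell$ are admitted, every measure satisfying (C1) and (C2+) is a function of the four laws $\int K_a(\cdot\mid s)f_{a'}(s)$, $a,a'\in\{0,1\}$.*

Thus (C2+) cannot be combined with (C1), (C3) and (C4). Part (b) shows that the standardization of Wang & Taylor (2002) is what remains if one insists on (C2+) and assumes strict overlap instead.

## 4. Doubly Robust Estimation

Let $\bar m=(m_0+m_1)/2$, taking $m_{1-a}=m_a$ where $f_{1-a}=0$. Define
$$U_a=\Big((2a-1)r_a(S)\{Y-\bar m(S)\},\ \ r_a(S)/2,\ \ (2a-1)Y\Big)^{\mathsf T}.$$
Put $\omega_a=I(A=a)/\pi_a(\mathbf X)$ and $\zeta_a(\mathbf X)=E(U_a\mid A=a,\mathbf X)$. Following Robins et al. (1994), set
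$$V=\sum_a\{\omega_aU_a-(\omega_a-1)\zeta_a(\mathbf X)\},\qquad\text{so that}\qquad EV=(\rho\theta,\rho,\Delta)^{\mathsf T}.$$

Split $n$ independent observations into a fixed number of equal folds (Chernozhukov et al., 2018). For each fold, use the other folds to obtain estimates $\hat\pi_a\ge\epsilon$, $\hat\zeta_a$, $\hat m\in[0,1]$ of $\bar m$, and $\hat r_0=1/\hat r_1>0$. Substitution gives $\hat U_a$ and $\hat V$. With $\bar V$ the sample mean of $\hat V$, the estimator is
$$\widehat{\mathrm{PTE}}_*=1-\bar V_1/(\bar V_2\bar V_3).$$

Holding the fitted functions fixed, define
$$e_\pi=\sum_a\|\hat\pi_a-\pi_a\|_2,\qquad e_\zeta=\sum_a\|\hat\zeta_a-E(\hat U_a\mid A=a,\mathbf X)\|_2,$$
$$\mathcal E=E_0\hat r_0+E_1\hat r_1-2\rho,\qquad \mathcal M=\sum_aE_a\{\hat r_a(\hat m-\bar m)^2\}.$$
Here $\mathcal E\ge0$ is the excess risk for classifying the arm from the marker under the exponential loss of boosting (Friedman et al., 2000).

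**Theorem 4.** *Assume (1). Suppose that, in each fold, $E_a|\hat U_a-U_a|^2=o_p(1)$ and $\|\hat\zeta_a\|_2=O_p(1)$.*

*(a) If either $e_\pi=o_p(1)$ or $e_\zeta=o_p(1)$, then $\widehat{\mathrm{PTE}}_*$ is consistent.*

*(b) If both hold and $e_\pi e_\zeta+\mathcal E+\sqrt{\mathcal E\mathcal M}=o_p(n^{-1/2})$, then $\sqrt n(\widehat{\mathrm{PTE}}_*-\mathrm{PTE}_*)\to N(0,\sigma^2)$ in distribution, where*
$$\sigma^2=\mathrm{var}\Big\{\frac{\theta V_2-V_1}{\rho\Delta}+\frac{\theta V_3}{\Delta^2}\Big\}\le\frac1\epsilon\Big(\frac{3}{\rho|\Delta|}+\frac{2}{\Delta^2}\Big)^2 .$$
*This variance is the nonparametric efficiency bound, and its sample version is consistent.*

No bound on $f_1/f_0$ is needed. For example, suppose the marker is normal in each arm, with parameters estimated at the root-$n$ rate. Then $\mathcal E=O_p(n^{-1})$ whatever the two variances are. By contrast, the bound for the Wang–Taylor measure contains $\int \mathrm{var}_1(Y\mid S=s)f_0^2/f_1$. If the conditional variance is bounded below, this is infinite once treatment halves the marker's variance.

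## 5. Numerical Illustration

Table 1 gives population values in three settings.

1. The marker is binary, equals the arm label with probability $0.95$, and is independent of the outcome within arms.
2. The marker is binary, with $f_0=(0.5,0.5)$, $f_1=(0.1,0.9)$, $m_0=(0.2,0.4)$ and $m_1=(0.3,0.7)$.
3. We append to setting 2 a noise marker that is positive in 90% of treated patients and in no controls, such as a drug assay.

The Freedman column uses the residual effect $\int\delta\varpi/\int\varpi$. This is the treatment coefficient after unrestricted adjustment for $S$ in a balanced trial.

**Table 1.** Population values of four definitions of the PTE.

| Setting | $\mathrm{PTE}_{g_{\rm opt}}$ | Freedman | Wang–Taylor | $\mathrm{PTE}_*$ |
|---|---|---|---|---|
| 1. Noise only | 0.895 | 0 | 0 | 0 |
| 2. Informative marker | 0.511 | 0.281 | 0.444 | 0.306 |
| 3. Informative marker and noise | 0.927 | 0.230 | 0.444 | 0.306 |

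The value 0.895 for pure noise exceeds the estimate 0.872 that Han et al. (2021) report for the partial Mayo score. That score may well be a good surrogate, but a high $\mathrm{PTE}_{g_{\rm opt}}$ alone does not establish it.

## 6. Discussion

Conditions (C1)–(C4) determine the PTE, and the resulting parameter can be estimated efficiently from RWD. Theorem 1 also constrains measures on other scales, since an adjusted risk ratio or odds ratio satisfying (C1)–(C3) must be a function of the same four laws.

The results also apply when $S$ is a vector of confounders and $P_a$ is the law of $(S,Y)$ given $A=a$. They then single out the weights $\sqrt{\pi_0\pi_1}$ among all adjusted contrasts.

There are three limitations. First, $\mathrm{PTE}_*$ summarizes one treatment comparison. Without further assumptions it is not a causal mediated proportion, and it does not exclude the surrogate paradox for a new treatment (VanderWeele, 2013). Second, dependent noise can change it, as Theorem 3 shows it must, although $\theta$ stays between the infimum and supremum of $\delta$. Third, the rate conditions of Theorem 4 require smoothness or other structure when the marker is continuous.

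## Appendix 1

### Necessity in Theorem 1 and uniqueness in Theorem 2

Let $\Psi$ satisfy (C1)–(C3). In Steps 1–3, fix a study $P$ whose marker has finitely many levels. Number the levels shared by both arms $j=1,\dots,k$, and put $\eta_0=\frac14\min_{a,j}f_a(j)$. Every construction in these steps subdivides level $j$, keeps its outcome laws $K_a(\cdot\mid j)$, and leaves unshared levels alone. In particular, $M_0$, $M_1$ and $\Delta$ do not change. Write $\langle x\rangle$ for the unit mass at $x$.

**Step 1. Noise acts by convolution.** Let $c=(c_1,\dots,c_k)$ be nonnegative measures on $\mathbb R$, not all zero, with $|c|=\sum_j\int e^{|x|}c_j(dx)<\infty$. For $|c|\le\eta_0$, define a study $P[c]$ by splitting level $j$ into points $(j,x)$, $x\in[-\infty,\infty]$:

- Arm 0 has mass $e^{-x}c_j(dx)$ on $\mathbb R$, and the rest of $f_0(j)$ at $-\infty$.
- Arm 1 has mass $e^{x}c_j(dx)$ on $\mathbb R$, and the rest of $f_1(j)$ at $+\infty$.

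In this study, $\ell(j,x)=x$.

Let $D$ be a nonzero nonnegative measure with $\int e^{|x|}dD\le1$. Append a noise marker $W$ whose laws on $\mathbb R$ are $e^{-x}D(dx)$ in arm 0 and $e^xD(dx)$ in arm 1, with the remaining masses at $-\infty$ and $+\infty$, respectively. The new value of $\ell$ is $x+W$. By (C1) we may reduce the marker to $(j,x+W)$, discarding $W$ on unshared levels. The reduced study is $P[c*D]$, so $\Psi(P[c*D])=\Psi(P[c])$.

Taking $D$ proportional to $\langle0\rangle$ shows that
$$F(c)=\Psi(P[\eta c]),\qquad 0<\eta\le\eta_0/|c|,$$
does not depend on $\eta$. Consequently
$$F(c*D)=F(c)\quad\text{whenever }D\ge0,\ D\ne0,\ \textstyle\int e^{|x|}dD<\infty. \tag{A.1}$$
Applying the same reduction to $P$ itself, with $D$ a small multiple of $\langle0\rangle$, gives
$$\Psi(P)=F\big((w(j)\langle\ell(j)\rangle)_{j}\big). \tag{A.2}$$
We will show that all these point masses can be moved to zero without changing $F$.

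**Step 2. A Lipschitz bound.** For $0<\tau\le1$, put
$$b_\tau(x)=\frac{\tau}{1+\tau^2x^2},\qquad Z_\tau(x)=\operatorname{sech}^2x+b_\tau(x)\operatorname{sech}x,\qquad \|v\|_\tau^2=\sum_j\int\frac{v_j^2}{b_\tau}.$$
Direct calculation gives
$$|(\log b_\tau)'|\le1,\qquad |(\log Z_\tau)'|\le2,\qquad \int Z_\tau\ge2,\qquad \int e^{|x|}Z_\tau\le4\pi. \tag{A.3}$$
For $0<\kappa<1$, let $\mathcal C(\kappa,\tau)$ be the set of tuples $c$ of continuous Lebesgue densities with
$$\kappa<\inf_{j,x}\frac{c_j(x)}{Z_\tau(x)}\le\sup_{j,x}\frac{c_j(x)}{Z_\tau(x)}<\frac1\kappa .$$

**Lemma 1.** *There is a constant $L(\kappa)$, not depending on $\tau$, such that $|F(c)-F(\tilde c)|\le L(\kappa)\|c-\tilde c\|_\tau$ for all $c,\tilde c\in\mathcal C(\kappa,\tau)$.*

*Proof.* Take $\eta=\eta_0\kappa/(4\pi k)$, so that $|\eta c|\le\eta_0$. We first represent the studies $P[\eta c]$ within a compact family.

Restrict the arm 0 measure $\eta e^{-x}c_j(x)dx$ to $x<0$. Add mass at $-\infty$ to bring its total to $f_0(j)/2$, and map it to $[0,1]$ by $z=e^x$. Let $\xi_{0j}$ be the quantile function of the resulting measure. Define $\xi_{1j}$ symmetrically, using arm 1, $x>0$ and $z=e^{-x}$. Thus $\xi_{aj}$ is defined on $I_{aj}=(0,f_a(j)/2)$.

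The tuple $\xi$ lies in the set $\Xi$ of tuples of nondecreasing $[0,1]$-valued functions satisfying
$$\|\xi_{aj}\|_2^2\le\eta_0,\qquad \sum_{a,j}\int\xi_{aj}\ge2\eta\kappa .$$
Indeed, $\|\xi_{aj}\|_2^2\le|\eta c|$, and the sum equals $\eta\sum_j\int c_j$. The set $\Xi$ does not depend on $\tau$, and it is compact in $L^2$ by Helly's selection theorem.

For any $\xi\in\Xi$, define a study $P^\xi$ by replacing level $j$ with disjoint copies of $I_{0j}$ and $I_{1j}$ and two extra points. On $I_{aj}$, arm $a$ has density $1$ and arm $1-a$ has density $\xi_{aj}^2$. The extra point indexed by $(a,j)$ has mass $f_{1-a}(j)/2-\|\xi_{aj}\|_2^2$ in arm $1-a$, and none in arm $a$.

When $\xi$ comes from $c$, reducing the marker of $P^\xi$ to $(j,\ell)$ gives $P[\eta c]$. Hence $F(c)=\Psi(P^\xi)$.

The function $s\mapsto(f/2-s^2)^{1/2}$ is 1-Lipschitz on $s^2\le f/4$, so
$$h(P^\xi,P^{\tilde\xi})^2\le2\sum_{a,j}\|\xi_{aj}-\tilde\xi_{aj}\|_2^2 .$$
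By (C3), the map $\xi\mapsto\Psi(P^\xi)$ is locally Lipschitz on the compact set $\Xi$, and is therefore Lipschitz on it.

It remains to bound $\|\xi_{0j}-\tilde\xi_{0j}\|_2$, the other arm being symmetric. We use a standard transport interpolation (see Peyre, 2018). Let $G$ and $\tilde G$ be the two distribution functions on $[0,1]$, and put $v=\tilde c_j-c_j$. Their total masses agree, so for $x<0$,
$$(G-\tilde G)(e^x)=\eta\int_x^0e^{-y}v(y)\,dy .$$
For $0\le t\le1$, the function $G_t=(1-t)G+t\tilde G$ is continuously differentiable on $(0,1)$, with
$$G_t'(e^x)\ge\eta\kappa e^{-2x}Z_\tau(x)\ge\eta\kappa e^{-x}b_\tau(x).$$
Its quantile $\xi_t(u)$ is continuous in $t$. It equals zero when $u\le G_t(0)$, and otherwise satisfies $\partial_t\xi_t=(G-\tilde G)(\xi_t)/G_t'(\xi_t)$. The Cauchy–Schwarz inequality and the substitution $u=G_t(z)$ give
$$\|\xi_{0j}-\tilde\xi_{0j}\|_2^2\le\int_0^1\!\!\int_0^1\frac{(G-\tilde G)^2}{G_t'}\,dz\,dt\le\frac\eta\kappa\int_{-\infty}^0\Big\{\int_x^0e^{x-y}v(y)\,dy\Big\}^2\frac{dx}{b_\tau(x)}.$$
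By (A.3), $b_\tau(x)^{-1/2}\le e^{(y-x)/2}b_\tau(y)^{-1/2}$ for $y\ge x$. Young's convolution inequality then bounds the last expression by $(4\eta/\kappa)\int v^2/b_\tau$. ∎

**Step 3. Nonzero frequencies do not contribute.** Define
$$c^0_j=w(j)Z_\tau,\qquad c^1_j=w(j)Z_\tau(\cdot-\ell(j)),\qquad \kappa=\tfrac12\min_jw(j)e^{-2|\ell(j)|}.$$
By (A.3), both tuples lie in $\mathcal C=\mathcal C(\kappa,\tau)$. By (A.1) and (A.2),
$$F(c^1)=\Psi(P),\qquad F(c^0)=F\big((w(j)\langle0\rangle)_j\big), \tag{A.4}$$
and neither value depends on $\tau$.

Let $\mathcal V$ be the space of continuous tuples $u$ with finite norm $\sup_{j,x}|u_j(x)|/Z_\tau(x)$. The set $\mathcal C$ is open and convex in $\mathcal V$. For $u\in\mathcal V$, define
$$N(u)=\sup\Big\{\frac{|F(c+su)-F(c)|}{|s|}:\ s\ne0,\ \ c,\,c+su\in\mathcal C\Big\}.$$
By Lemma 1,
$$N(u)\le L(\kappa)\|u\|_\tau<\infty. \tag{A.5}$$

The function $N$ is a seminorm. Homogeneity is clear. For subadditivity, note that a segment from $c$ to $c+s(u+\tilde u)$ in $\mathcal C$ is compact, and so has positive distance from the complement of $\mathcal C$. For large $i$, the path that alternates $i$ steps $su/i$ with $i$ steps $s\tilde u/i$ therefore stays in $\mathcal C$. Summing the increments of $F$ along this path gives $N(u+\tilde u)\le N(u)+N(\tilde u)$.

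If $D$ is a probability measure on $[-q,q]$, convolution with $D$ maps $\mathcal C$ into $\mathcal C(\kappa e^{-2q},\tau)$. Hence (A.1) and Lemma 1 also give
$$N(u)\le L(\kappa e^{-2q})\,\|u*D\|_\tau. \tag{A.6}$$

We now bound $N(c^1-c^0)$. By subadditivity, we may treat one coordinate at a time, identifying a scalar function with the tuple that has it in that coordinate and zero elsewhere. The function $v=c^1_j-c^0_j$ is a Schwartz function with
$$\int v=0,\qquad |v(x)|\le Ce^{-|x|}.$$
Here and below, constants $C$ do not depend on $\tau$, while constants $C_\tau$ may.

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Let $\psi$ have Fourier transform $\chi$, and put $\psi_\tau(x)=\tau\psi(\tau x)$. For $R\ge1$, put $\chi_R(x)=\chi(x/R)$. With $v_{\rm lo}=v*\psi_\tau$ and $v_{\rm hi}=v-v_{\rm lo}$, write
$$v=(1-\chi_R)v+\chi_Rv_{\rm lo}+\chi_Rv_{\rm hi}.$$
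All three terms belong to $\mathcal V$.

*The tail.* By (A.5) and dominated convergence, $N\{(1-\chi_R)v\}\to0$ as $R\to\infty$.

*Low frequencies.* Since $\int v=0$, we have $v_{\rm lo}=\int v(y)\{\psi_\tau(\cdot-y)-\psi_\tau\}\,dy$. By (A.3), translation by $y$ increases $\|\cdot\|_\tau$ by a factor of at most $e^{|y|/2}$. Moreover,
$$\|\psi_\tau'\|_\tau^2=\tau^2\int\psi'(x)^2(1+x^2)\,dx .$$
Minkowski's inequality and (A.5) now give
$$N(\chi_Rv_{\rm lo})\le L(\kappa)\,\|\psi_\tau'\|_\tau\int|v(y)|\,|y|\,e^{|y|/2}\,dy\le C\tau .$$

*High frequencies.* Consider $u(x)=\chi_R(x)\cos(tx+\phi)$ with $t\ge\tau$, and take
$$D=\tfrac14\langle-\pi/t\rangle+\tfrac12\langle0\rangle+\tfrac14\langle\pi/t\rangle .$$
Then
$$(u*D)(x)=-\tfrac14\cos(tx+\phi)\{\chi_R(x+\pi/t)-2\chi_R(x)+\chi_R(x-\pi/t)\}.$$
This function is bounded by $C_\tau R^{-2}$. It is supported on $|x|\le2R+\pi/\tau$, where $1/b_\tau$ has integral at most $C_\tau R^3$. By (A.6) with $q=\pi/\tau$,
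$$N(u)\le C_\tau R^{-1/2},\qquad\text{uniformly in }t\ge\tau\text{ and }\phi .$$

The Fourier transform of $v_{\rm hi}$ is integrable and vanishes on $[-\tau,\tau]$. By Fourier inversion, $v_{\rm hi}$ is a uniform limit on $[-2R,2R]$ of finite sums $\sum_i\alpha_i\cos(t_ix+\phi_i)$ with $t_i\ge\tau$ and $\sum_i|\alpha_i|\le C_\tau$. Apply subadditivity to these sums and (A.5) to the approximation error. This gives $N(\chi_Rv_{\rm hi})\le C_\tau R^{-1/2}$.

Letting $R\to\infty$ and summing over coordinates yields $|F(c^1)-F(c^0)|\le C\tau$. Letting $\tau\to0$ shows that the two values in (A.4) are equal.

Now reduce the marker of $P[(\eta w(j)\langle0\rangle)_j]$ to $\ell\in\{-\infty,0,\infty\}$. For all sufficiently small $\eta$, we obtain
$$\Psi(P)=\Psi(P^\circ_\eta), \tag{A.7}$$
where $P^\circ_\eta$ has three levels. Its one shared level carries the outcome measure $\eta Q_a$ in arm $a$. The level specific to arm $a$ carries $M_a-\eta Q_a$.

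This study is determined by $\eta$ and $(M_0,M_1,Q_0,Q_1)$. Choosing a common small $\eta$ for two studies proves the first assertion of Theorem 1 for finite markers. In addition, $P^\circ_\eta$ satisfies the additive model with $\gamma=\theta$, so (C4) forces $\Psi(P)=1-\theta/\Delta$ for finite markers.

**Step 4. General markers.** Use the sum of the two marker laws as the dominating measure, so that $f_0+f_1=1$. Replace $f_a$ by its average on each level set of $\lfloor if_1\rfloor$, and keep fixed versions of the kernels $K_a$. Call the result $P^i$.

The densities change by at most $1/i$. Hence $h(P^i,P)\to0$, the four laws converge in total variation, and $P^i$ is a study for large $i$. Its function $\ell$ takes finitely many values, so (C1) reduces it to a finite marker. This reduction preserves the four laws, because
$$Q_a(B)=\frac{E_a\{r_a(S)I(Y\in B)\}}{E_a\,r_a(S)} \tag{A.8}$$
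and $r_a$ is a function of $\ell$. Continuity of $\Psi$ now proves uniqueness in Theorem 2.

For Theorem 1, let $P$ and $\tilde P$ have the same four laws. We adjust their approximations so that these laws agree exactly. If probability measures $H,\tilde H$ have total variation distance $d\le s$, with $s>0$, then
$$J=\frac{(\tilde H-H)_++(s-d)H}{s},\qquad \tilde J=\frac{(H-\tilde H)_++(s-d)H}{s}$$
are probability measures satisfying $H+sJ=\tilde H+s\tilde J$.

Apply this first to the laws $Q_a$ of $P^i$ and $\tilde P^i$, with $s=s_i\to0$. Add to $P^i$ a shared level with mass $s_i\rho(P^i)$ in each arm and outcome laws $J_a$. Do likewise for $\tilde P^i$, and renormalize. The standardized laws now agree.

Apply the same device to the resulting laws $M_a$, adding one level of vanishing mass specific to each arm and renormalizing. This equalizes the $M_a$ and leaves the $Q_a$ unchanged.

The adjusted studies still have finitely valued $\ell$, so Step 3 gives them the same value of $\Psi$. They converge in $h$ to $P$ and $\tilde P$, on marker spaces enlarged by three null points. Hence $\Psi(P)=\Psi(\tilde P)$. ∎

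## Appendix 2

### Existence and sharpness

**Lemma 2.** *Let $G:[0,1]^2\times\mathbb R\to\mathbb R$ be bounded by $B$ and $B$-Lipschitz in each argument. Then $P\mapsto\int G(m_0,m_1,\ell)\sqrt{f_0f_1}$ is $5B$-Lipschitz with respect to $h$.*

*Proof.* Take a probability measure $\nu(ds)\nu_s(dy)$ dominating both arms of two studies. Interpolate linearly between their root densities, writing $u_a(t,s,\cdot)\in L^2(\nu_s)$. For fixed $s$, let
$$n_a=\|u_a\|,\qquad d_a=\|\partial_tu_a\|,\qquad m_a=n_a^{-2}\int yu_a^2\,d\nu_s,\qquad \ell=\log(n_1/n_0).$$
If $n_a$ vanishes at an interior value of $t$, it vanishes for all $t$, and this $s$ contributes nothing. Otherwise,
$$|\partial_tn_a|\le d_a,\qquad |\partial_tm_a|\le d_a/n_a,\qquad |\partial_t\ell|\le d_0/n_0+d_1/n_1 .$$
The middle bound uses the fact that a variable in $[0,1]$ has standard deviation at most $1/2$.

The product $n_0n_1G$ is continuous on $[0,1]$ and locally Lipschitz in its interior, with $|\partial_t(n_0n_1G)|\le3B(n_1d_0+n_0d_1)$ almost everywhere. Integrate over $t$ and $s$. Since $\int n_a^2\,d\nu\le1$, the Cauchy–Schwarz inequality gives the bound $3\sqrt2\,Bh\le5Bh$. ∎

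**Completion of Theorems 1 and 2.** The laws $M_a$ do not involve the marker. The laws $Q_a$ are invariant under (C1) by (A.8). They are invariant under (C2) because the geometric reference density of $(S,W)$ is a product.

Apply Lemma 2 with $G=1$ and $G=m_a$, replacing $Y$ by an arbitrary indicator of an outcome event. This shows that $Q_a$ is locally Lipschitz in total variation, and the same is immediate for $M_a$. The converse in Theorem 1 follows, and with it (C1)–(C3) for $\mathrm{PTE}_*$. Condition (C4) holds because $\theta=\gamma$ in the additive model. ∎

**Proof of Proposition 1.** Put $H=\int\varpi$. The constraint $E_0g_{\rm opt}=\mu_0$ gives $\lambda=-\int\delta\varpi/(1-H)$. Therefore
$$\Delta-\Delta_{g_{\rm opt}}=\mu_1-E_1g_{\rm opt}=\int\delta\varpi-\lambda H=\frac{\int\delta\varpi}{1-H}.$$
Since $|\delta|\le1$ and $H\le\rho/2\le1/2$, (2) follows.

For the oracle, let $e$ be the projection residual, so that $\|e\|_2\le1$. Take $g=I(f_1>f_0)$. Orthogonality gives
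$$|Ee|=\big|E[e\{1-g(S^{(1)})+g(S^{(0)})\}]\big|\le\Big\{2\int\min(f_0,f_1)\Big\}^{1/2}\le\sqrt{2\rho}.\qquad∎$$

**Proof of Proposition 2.** Without (C4), take $\Psi=0$.

Next, replace $\theta$ in (3) by $\int\delta Gw/\int Gw$. The choice $G=1+m_0$ satisfies (C2)–(C4). The choice $G=\operatorname{sech}\ell$ satisfies (C1), (C3) and (C4). In both cases (C3) follows from Lemma 2, and the measure differs from (3) whenever $\delta$ and $G$ are correlated under $w$.

Finally, replace $\theta$ by $\theta+\mathrm{cov}_w(\delta,\ell)$. This is finite because $\int e^{|\ell|}w\le2/\rho$. It satisfies (C1) because it depends only on the arm-specific laws of $(\ell,Y)$. It satisfies (C2) because noise adds to $\ell$ a term that is independent of $S$ under the reference density. Condition (C4) is clear.

Truncating $\ell$ to $[-B,B]$, with $B\ge1$, changes each of $\int\ell\sqrt{f_0f_1}$ and $\int\delta\ell\sqrt{f_0f_1}$ by at most $2e^{-B}$. By Lemma 2, the local modulus of this measure is $O(Bh+e^{-B})$. Taking $B=\log(1/h)$ gives $O\{h\log(1/h)\}$. ∎

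**Proof of Theorem 3.** (a) Replace $S$ by a new symbol $\star$ with probability $t$, independently of everything else. The resulting study $P^t$ converges to $P$ as $t\to0$.

In arm $a$, append $W=\star$ when the marker is $\star$, and $W=a$ otherwise. Condition (C2+) applies, and (C1) then reduces the marker to $W$ alone. Since $W$ is independent of $Y$ within arms, (C2+) shows that $\Psi(P^t)$ equals the value of $\Psi$ for a constant marker with outcome laws $M_0,M_1$. Let $t\to0$.

(b) We move a common Markov kernel from the marker into the outcome, a device familiar in categorical probability (see Hefford & Comfort, 2022). As $\ell$ is bounded, for all small $t>0$ the functions
$$p_a=\frac{(1-t)f_a-tf_{1-a}}{1-2t}$$
are probability densities with $f_a=(1-t)p_a+tp_{1-a}$.

In arm $a$, generate a binary $W$ with $\Pr(W=a)=1-t$, then $S$ from $p_W$, and then $Y$ from $K_a(\cdot\mid S)$. By (C2+), the markers $S$ and $(S,W)$ give the same value of $\Psi$. By (C1), so does $W$ alone. All these studies have bounded $\ell$.

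The last study has outcome laws $\int K_ap_W$, so it is determined by $t$ and the four stated laws. Choosing a common small $t$ for two studies proves the claim. ∎

## Appendix 3

### Double robustness and asymptotic normality

Condition on the training data for one fold, and put $\tilde\zeta_a=E(\hat U_a\mid A=a,\mathbf X)$. By (1),
$$E\hat V-EV=\sum_aE\{(\pi_a/\hat\pi_a-1)(\tilde\zeta_a-\hat\zeta_a)\}+\sum_aE_a(\hat U_a-U_a). \tag{A.9}$$
The first sum is $O(e_\pi e_\zeta)$, and the second is $o_p(1)$. Both $e_\pi$ and $e_\zeta$ are $O_p(1)$, as is $E|\hat V|^2$. Chebyshev's inequality proves Theorem 4(a).

For (b), put $\alpha_a=(\hat r_af_a)^{1/2}$. Then $\alpha_0\alpha_1=\sqrt{f_0f_1}$ and $\mathcal E=\int(\alpha_1-\alpha_0)^2$. The three coordinates of the second sum in (A.9) are
$$\frac12\int(\alpha_1-\alpha_0)^2\delta+\int(\alpha_1^2-\alpha_0^2)(\bar m-\hat m),\qquad \frac{\mathcal E}{2},\qquad 0 .$$
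The first is at most $\mathcal E/2+\sqrt{2\mathcal E\mathcal M}$ in absolute value. Hence the bias (A.9) is $o_p(n^{-1/2})$.

Next,
$$\hat V-V=\sum_a\{\hat\omega_a(\hat U_a-U_a)+(1-\hat\omega_a)(\hat\zeta_a-\zeta_a)+(\hat\omega_a-\omega_a)(U_a-\zeta_a)\}.$$
The first two terms are $o_p(1)$ in $L^2$ by assumption and Jensen's inequality. So is the third, since $\hat\omega_a-\omega_a$ is bounded and tends to zero in probability, while $I(A=a)(U_a-\zeta_a)$ is square integrable. Applying Chebyshev's inequality in each fold gives
$$\bar V=n^{-1}\sum_{i=1}^nV^{(i)}+o_p(n^{-1/2}),$$
where $V^{(i)}$ is the value of $V$ for patient $i$. The central limit theorem and the delta method give the stated limit. The $L^2$ convergence of $\hat V$ also gives consistency of the sample variance.

For the variance bound, any scalar $U$ with $\zeta=E(U\mid A=a,\mathbf X)$ satisfies
$$E\{\omega_a(U-\zeta)+\zeta\}^2\le E_aU^2/\epsilon .$$
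Now use $|U_{a,1}-\theta U_{a,2}|\le3r_a/2$, $E_ar_a^2\le\int f_{1-a}=1$, $|U_{a,3}|\le1$ and $|\theta|\le1$.

For efficiency, multiply the observed-data density by $1+t\varphi$, where $\varphi$ is bounded with mean zero. Apply (A.9) under this law, using the original nuisance functions as the fitted ones. All conditional densities change by factors $1+O(t)$. Thus $e_\pi$ and $e_\zeta$ are $O(t)$, while $\mathcal E$ and $\mathcal M$ are $O(t^2)$.

It follows that the parameter $(\rho\theta,\rho,\Delta)^{\mathsf T}$ under the perturbed law equals $E\{(1+t\varphi)V\}+O(t^2)$. Hence $V-EV$ is its gradient in the nonparametric model, and the chain rule shows that $\sigma^2$ is the efficiency bound. ∎
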